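\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,braket}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{The post-quantum steering generated by a positive map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive trace-preserving map, applied to the steered system in a quantum steering experiment, can produce a post-quantum assemblage whose Bell correlations are all quantum. We determine exactly how much post-quantum steering each such map generates. The supremum of the steering negativity, over all quantum assemblages with any number of parties, is the value of a single semidefinite program, and two uncharacterised parties suffice to approach it. In particular, a positive map generates post-quantum steering if and only if it is non-decomposable, which answers a question of Sainz, Aolita, Piani, Hoban and Skrzypczyk. For a steered system of dimension $d$, the largest negativity obtained in this way is of order $\sqrt d$, and no assemblage with only quantum correlations exceeds this by more than a logarithmic factor. Finally, we show that hidden post-quantum non-locality exists, and that with two characterised parties some post-quantum assemblages never display it.
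\end{abstract}

Steering, which goes back to Schr\"odinger \cite{schr}, is the remote preparation of ensembles of quantum states in a way that shared classical information cannot explain \cite{wjd}. With one steering party, quantum theory realises everything that the no-signalling principle allows \cite{ghjw}. With two it does not, and the resulting \textit{post-quantum steering} can occur even when no measurement on the steered system yields post-quantum Bell correlations \cite{pqs}.

Sainz, Aolita, Piani, Hoban and Skrzypczyk \cite{source} found a general source of this effect. They apply a positive trace-preserving (PTP) map to the steered system of a quantum experiment, which keeps all Bell correlations quantum. They proved that decomposable maps give only quantum assemblages, and checked numerically that two non-decomposable maps give post-quantum ones. They also introduced a quantifier, the steering negativity. They asked whether \textit{every} non-decomposable map generates post-quantum steering. They further asked whether several copies and filtering can turn such steering into post-quantum non-locality, and whether this is always possible.

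Positive maps have since been used in generalised steering scenarios \cite{bwi}, in a foil theory \cite{witworld}, and with several characterised parties \cite{multi}. Post-quantum steering has also been activated into post-quantum non-locality, in networks with extra parties and extra quantum resources \cite{act,act2}. To our knowledge, the maps that generate post-quantum steering have not been characterised, and the negativity that they generate has not been determined.

Here we solve both problems. We show that the largest negativity generated by a PTP map equals the most negative value that the map can give to an outcome of a measurement with positive partial transpose (PPT). This is a semidefinite program, although the negativity itself involves systems of unbounded dimension. For the map worked out in Ref.~\cite{source} the value is $1/4$. We then find how the effect grows with the dimension, and address the questions about several copies.

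Our assemblages combine teleportation with a self-test of Pauli measurements. Self-testing up to complex conjugation is due to McKague and Mosca \cite{mm}, and Refs.~\cite{leash,pauli} give versions with one conjugation for several qubits. Bowles \textit{et al.} \cite{bowles} combined such tests with Bell measurements to certify entanglement, and Ref.~\cite{act} takes a related route. An exact formula needs more than this, because adding a large penalty for failing the self-test spoils the normalisation of a steering inequality. We instead hide the teleportation at a random position in a sequence of tests, and analyse the sequence with a squared norm of the kind used for parallel repetition by Dinur, Steurer and Vidick \cite{dsv}.

Sec.~\ref{s:def} fixes the setting and Sec.~\ref{s:main} states the main theorems. Sec.~\ref{s:test} develops the self-test, which Sec.~\ref{s:proof} uses to prove them. Sec.~\ref{s:dim} treats the growth with the dimension, and Sec.~\ref{s:hidden} treats hidden post-quantum non-locality. We end with the problems that remain open.

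\section{Steering and its negativity}\label{s:def}

Several uncharacterised parties, the Alices, receive inputs $\bx$ and return outputs $\ba$, all from finite sets. They leave a characterised party, Bob, with an unnormalised state $\sigma_{\ba|\bx}\ge0$ on $\C^d$. Every no-signalling assemblage $\bsig=\{\sigma_{\ba|\bx}\}$ can be written as \cite{source}
\begin{equation}\label{e:form}
\sigma_{\ba|\bx}=\tr_A\{(M_{\ba|\bx}\otimes\id)\,\tilde\rho\},
\end{equation}
where $M_{\ba|\bx}$ is a tensor product of POVM elements, one per Alice, and $\tilde\rho$ is Hermitian with unit trace. The assemblage is \textit{quantum} if one can take $\tilde\rho\ge0$, and \textit{post-quantum} otherwise. We call it \textit{Bell-quantum} if every finite family of measurements by Bob gives correlations that have a quantum model.

\begin{defn}\textbf{Steering negativity} \cite{source}\textbf{.}\\
The negativity $\nu(\bsig)$ is the infimum, over all representations \eqref{e:form}, of the trace of the negative part of $\tilde\rho$.
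\end{defn}

Equivalently,
\begin{equation}\label{e:nu}
\nu(\bsig)=\inf\{t\ge0:\ \bsig=(1+t)\btau_+-t\,\btau_-,\ \ \btau_\pm\text{ quantum}\}.
\end{equation}
One direction follows by splitting $\tilde\rho$ into its positive and negative parts. The other follows by giving each Alice the direct sum of her systems in models of $\btau_+$ and $\btau_-$. We take all Hilbert spaces to be finite-dimensional. An assemblage with $\nu>0$ is then not even a limit of quantum assemblages, so it has no infinite-dimensional tensor-product model either.

Write $M_k$ for the $k\times k$ matrices. A PTP map $\Lambda:M_k\to M_d$ acts on an assemblage $\btau$ element by element, giving $\Lambda[\btau]$. We use two facts from Ref.~\cite{source}. First, the quantum assemblages form a convex set that is closed under transposition of Bob's system. Second, $\Lambda[\btau]$ is Bell-quantum whenever $\btau$ is quantum, because $\Lambda^\dagger$ maps POVMs to POVMs.

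\section{The negativity of a positive map}\label{s:main}

Let $\Gamma$ denote transposition of Bob's system. An operator $E$ is \textit{PPT} if $E\ge0$ and $E^\Gamma\ge0$. It is a \textit{PPT effect} if both $E$ and $\id-E$ are PPT. Put $\ket\Omega=\sum_i\ket{ii}$ and $\omega=\ket\Omega\!\bra\Omega$, and let $J=(\cI\otimes\Lambda)[\omega]$ be the Choi matrix of $\Lambda$. The map is \textit{decomposable} if $J$ lies in the cone $\mathrm{Dec}=\{A+B^\Gamma:A,B\ge0\}$. This cone and the cone of PPT operators are dual to each other.

\begin{defn}\textbf{Negativity of a map.}\\
For a PTP map $\Lambda:M_k\to M_d$, let
\begin{equation}\label{e:sdp}
\cN(\Lambda)=\max\{-\tr JY:\ 0\le Y\le\mu\otimes\id,\ \ 0\le Y^\Gamma\le\mu\otimes\id,\ \ \tr\mu=1\}.
\end{equation}
\end{defn}

By part (i) of the next lemma, $1+2\cN(\Lambda)$ is the diamond norm of $\Lambda$ with the trace norm replaced by the PPT norm of Ref.~\cite{mww}.

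\begin{lem}\label{l:N}
Let $\Lambda:M_k\to M_d$ be a PTP map.
\begin{enumerate}
\item[(i)] $\cN(\Lambda)$ is the maximum of $-\tr\{E\,(\cI\otimes\Lambda)[\rho]\}$ over PPT effects $E$ and states $\rho$ on $\mathcal H_A\otimes\C^k$, with $\mathcal H_A$ arbitrary. The maximum is attained with $\mathcal H_A=\C^k$.
\item[(ii)] $\cN(\Lambda)=0$ iff $\Lambda$ is decomposable.
\item[(iii)] $\nu(\Lambda[\btau])\le\cN(\Lambda)$ for every quantum assemblage $\btau$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) It suffices to consider pure states $(L\otimes\id)\ket\Omega$. Then $Y=(L^\dagger\otimes\id)E(L\otimes\id)$ and $\mu=L^\dagger L$ are feasible in \eqref{e:sdp} and give the same value. Conversely, given $Y$ and $\mu$, take $L=\mu^{1/2}$ and $E=(\mu^{-1/2}\otimes\id)Y(\mu^{-1/2}\otimes\id)$, with the inverse taken on the support.

(ii) Every PPT operator is a positive multiple of a feasible $Y$ with $\mu=\id/k$. Hence $\cN(\Lambda)=0$ iff $J$ belongs to the dual of the PPT cone.

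(iii) Let $\btau$ arise from a state $\rho$, and put $W=(\cI\otimes\Lambda)[\rho]$. Conic duality gives
\[
\min\{\tr R:\ R\in\mathrm{Dec},\ W+R\in\mathrm{Dec}\}=\max\{-\tr EW:\ E\text{ a PPT effect}\},
\]
since large multiples of $\id$ are strictly feasible on the left. The Alices' measurements turn any operator in $\mathrm{Dec}$ into its trace times a quantum assemblage. Apply this to $W=(W+R)-R$, and use \eqref{e:nu} and (i).
\end{proof}

Our main result is that the bound (iii) is tight for every map.

\begin{thm}\label{t:main}
For every PTP map $\Lambda$,
\[
\sup_{\btau\ \mathrm{quantum}}\nu(\Lambda[\btau])=\cN(\Lambda),
\]
where the supremum runs over all scenarios, with any number of Alices. It is approached by explicit assemblages with two Alices.
\end{thm}

Two is the least possible number, since with one Alice every no-signalling assemblage is quantum \cite{ghjw}. For the qualitative question, one assemblage serves for all maps at once.

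\begin{thm}\label{t:univ}
For each $k$ there is an explicit quantum assemblage $\btau_k$, with two Alices, such that the following are equivalent for every $d$ and every PTP map $\Lambda:M_k\to M_d$: (a) $\Lambda$ is non-decomposable; (b) $\Lambda[\btau_k]$ is post-quantum; (c) $\nu(\Lambda[\btau_k])>0$.
\end{thm}

Both theorems are proved in Sec.~\ref{s:proof}.

\begin{ex}
Let $d\ge4$ be even and let $U$ be an antisymmetric unitary. The Breuer--Hall map \cite{bh}, $\Lambda[\rho]=(\tr\{\rho\}\id-\rho-U\rho^TU^\dagger)/(d-2)$, has $\cN(\Lambda)=1/d$. The case $d=4$ is the example of Ref.~\cite{source}.
\end{ex}

To see this, let $F$ be the swap and $F_U=(\id\otimes U)F(\id\otimes U^\dagger)$, so that $F_U\ket\Omega=-\ket\Omega$. Then $J=(\id-\omega-F_U)/(d-2)$ has eigenvalue $-1$ on $\ket\Omega$, eigenvalue $2/(d-2)$ on the rest of the space $F_U=-1$, and eigenvalue $0$ on the space $F_U=1$. Thus $J\ge-\omega/d$, and every feasible $Y$ has $-\tr JY\le\tr\{\omega(\mu\otimes\id)\}/d=1/d$. On the same three spaces, $Y=(\id+\omega+F_U)/d^2$ has eigenvalues $1/d$, $0$ and $2/d^2$. The operator $Y^\Gamma$ has the same spectrum, because $\omega^\Gamma=F$ and $F_U^\Gamma/d$ projects onto an antisymmetric vector. So $Y$ is feasible with $\mu=\id/d$ and attains $1/d$.

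\section{A test for Pauli measurements}\label{s:test}

Fix $D=2^s$ with $s\ge2$, and let $\cP=\{\id,\mathsf X,\mathsf Y,\mathsf Z\}^{\otimes s}$ be the set of Pauli strings. Let $\mathcal F$ be the $*$-algebra freely generated by self-adjoint involutions $u_P$, one for each string $P\ne\id$. We set $u_{\id}=1$ and $u_{-P}=-u_P$. Let $\mathcal A$ be the quotient of $\mathcal F$ by the relations
\begin{equation}\label{e:rel}
u_Pu_Q-u_{PQ}=0\qquad\text{whenever }PQ=QP.
\end{equation}
The first lemma is a form of the Mermin--Peres argument \cite{mp}, on which tests such as those of Refs.~\cite{leash,pauli} also draw.

\begin{lem}\label{l:alg}
There are a unital $*$-homomorphism $\pi:M_D\to\mathcal A$ and central projections $e_\pm$, with $e_++e_-=1$, such that $u_P=e_+\pi(P)+e_-\pi(P^T)$ in $\mathcal A$ for all $P\in\cP$.
\end{lem}
\begin{proof}
By \eqref{e:rel}, commuting strings have commuting generators. Suppose that $P$ and $Q$ anticommute. As $s\ge2$, there are anticommuting strings $P',Q'$ that commute with both. Then $PP'$ commutes with $QQ'$, and $QP'$ commutes with $PQ'$. Also $(PP')(QQ')=-(QP')(PQ')$. Hence $u_Pu_{P'}u_Qu_{Q'}=-u_Qu_{P'}u_Pu_{Q'}$, which gives $u_Pu_Q=-u_Qu_P$.

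The generators of the single-qubit strings $\mathsf X_i,\mathsf Z_i$ therefore obey the defining relations of $M_D$. Define $\pi$ by $\pi(\mathsf X_i)=u_{\mathsf X_i}$ and $\pi(\mathsf Z_i)=u_{\mathsf Z_i}$. The elements $\pi(P)$ and $u_P$ have the same commutation sign with every $u_Q$. So $z_P=u_P\pi(P)$ is a central self-adjoint involution. We have $z_{-P}=z_P$ and $z_{\mathsf X_i}=z_{\mathsf Z_i}=1$, and $z_{PQ}=z_Pz_Q$ for commuting strings.

The identity $\mathsf Y_i\mathsf Y_j=-(\mathsf X_i\mathsf X_j)(\mathsf Z_i\mathsf Z_j)$, for $i\neq j$, now shows that all the $z_{\mathsf Y_i}$ equal one element $z$. If $P$ has $l$ factors $\mathsf Y$, then $z_P=z^l$ and $P^T=(-1)^lP$. Take $e_\pm=(1\pm z)/2$.
\end{proof}

We need a robust version that applies to unnormalised families of positive operators. A \textit{context} is a set $y=\{P,Q,R\}$ of three distinct commuting strings, other than $\id$, with $PQ=\pm R$. Their joint measurement has four outcomes $b$, each of which assigns a sign $b(P)$ to every $P\in y$. In averages, $y$ is a uniformly random context and $P$ is uniform in $y$. By symmetry, $P$ is then uniform over the $D^2-1$ non-trivial strings.

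Given matrices $g_{b|y}\ge0$ of any common size, define for $a=\pm1$
\begin{gather*}
g_y=\sum_bg_{b|y},\qquad g_{a|P,y}=\sum_{b:\,b(P)=a}g_{b|y},\qquad g_{a|P}=\av_{y\ni P}\,g_{a|P,y},\\
h_{\id}=g=\av_y\,g_y,\qquad h_P=g_{+|P}-g_{-|P}\quad(P\ne\id).
\end{gather*}
With $\|\cdot\|_2$ the Hilbert--Schmidt norm, the \textit{defect} of the family is
\begin{align}
\Delta&=\av_y\|g_y\|_2^2-\av_P\sum_a\|g_{a|P}\|_2^2\label{e:def1}\\
&=2\,\av_{P,y}\tr\{g_{+|P,y}\,g_{-|P,y}\}+\av_{P,y}\sum_a\|g_{a|P,y}-g_{a|P}\|_2^2\ \ge0.\label{e:def2}
\end{align}

\begin{lem}\label{l:rob}
Let $E=\sum_{P\in\cP}P\otimes C_P$ be a PPT operator on $\C^D\otimes\C^d$. There is a constant $\kappa_E$ such that, for every family $\{g_{b|y}\}$, the matrix $\sum_Ph_P\otimes C_P$ lies within Hilbert--Schmidt distance $\kappa_E\sqrt\Delta$ of a positive semidefinite matrix.
\end{lem}
\begin{proof}
Write $A\approx B$ if $\|A-B\|_2\le c\sqrt\Delta$, with $c$ depending only on $D$ and $E$. All terms in \eqref{e:def2} are non-negative. Hence $g_{a|P,y}\approx g_{a|P}$, and $\tr\{g_{b|y}g_{b'|y}\}=O(\Delta)$ for $b\ne b'$. In particular $g_y\approx g_{y'}$ when $y$ and $y'$ intersect. Any two contexts are joined by a chain of intersecting ones, because any two strings commute with a common non-trivial string. So $g_y\approx g$ for all $y$.

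We use the following inequality, for $A,B\ge0$:
\begin{equation}\label{e:AB}
\big\|A+B-|A-B|\big\|_2^2\le4\tr AB.
\end{equation}
Indeed, $A+B\ge\pm(A-B)$ gives $\tr\{(A+B)|A-B|\}\ge\|A-B\|_2^2$. The left side of \eqref{e:AB} is thus at most $\|A+B\|_2^2-\|A-B\|_2^2$.

For each $P\ne\id$, pick one context $y\ni P$ and let $U_P$ be the sign of $g_{+|P,y}-g_{-|P,y}$, taken to be $+1$ on the kernel. This is a self-adjoint involution, and \eqref{e:AB} gives
\begin{equation}\label{e:U}
U_P\,g\approx h_P\approx g\,U_P.
\end{equation}

Now take any $y\ni P$ and $a=\pm1$. Let $b,b'$ be the two outcomes with $b(P)=b'(P)=a$, and put $\Pi=(\id-aU_P)/2$. Since $g_{b|y}+g_{b'|y}\approx(\id+aU_P)g/2$, we have $\Pi(g_{b|y}+g_{b'|y})\approx0$. By \eqref{e:AB}, also $\Pi\,|g_{b|y}-g_{b'|y}|\approx0$. This last matrix has the same Hilbert--Schmidt norm as $\Pi(g_{b|y}-g_{b'|y})$. Hence $\Pi g_{b|y}\approx0$, that is, $U_Pg_{b|y}\approx b(P)g_{b|y}$. Applying this to the three strings of a context and summing over $b$ gives
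\begin{equation}\label{e:Urel}
(U_PU_Q-U_{PQ})\,g\approx0\qquad\text{whenever }PQ=QP.
\end{equation}

Both $E$ and $\sum_PP^T\otimes C_P=(E^\Gamma)^T$ are positive semidefinite. Taking their square roots in Lemma~\ref{l:alg} shows that $\sum_Pu_P\otimes C_P$ has the form $w^\dagger w$ in $\mathcal A\otimes M_d$. Lift $w$ to $\mathcal F\otimes M_d$. There we obtain a finite identity
\[
\sum_Pu_P\otimes C_P=w^\dagger w+\sum_l\alpha_l\,r_l\,\beta_l\otimes B_l,
\]
where $\alpha_l,\beta_l$ are words in the generators, each $r_l$ is a left-hand side of \eqref{e:rel}, and $B_l\in M_d$. This identity depends only on $E$.

Substitute $U_P$ for $u_P$ and multiply on the right by $g\otimes\id$. By \eqref{e:U}, $g$ commutes with any fixed word up to $\approx$. With \eqref{e:Urel}, this gives $\alpha_lr_l\beta_lg\approx\alpha_lr_lg\beta_l\approx0$. Therefore
\[
\sum_Ph_P\otimes C_P\approx w^\dagger w\,(g\otimes\id)\approx w^\dagger(g\otimes\id)\,w\ge0.\qedhere
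\]
\end{proof}

\section{Post-quantum steering from non-decomposable maps}\label{s:proof}

\subsection{The assemblages}

Choose $D=2^s\ge\max\{k,4\}$ and regard $\C^k$ as a subspace of $\C^D$. Given a state $\rho$ on $\C^D\otimes\C^k$ and an integer $m$, we define a quantum assemblage $\btau^{\rho,m}$. Alice 1 holds the first system $A$ of $\rho$ and Bob holds the second. The two Alices also share $m$ maximally entangled pairs of $D$-dimensional registers.

\begin{itemize}
\item Alice 1 receives $x=(j,P_1,\dots,P_{j-1})$, where $1\le j\le m$ and the $P_i$ are non-trivial strings. For each $i<j$ she measures $P_i^T$ on her $i$-th register, obtaining $a_i=\pm1$. She then performs a Bell measurement on $A$ and her $j$-th register. Its outcome $K\in\cP$ is labelled so that the content of $A$, conjugated by $K$, arrives in the $j$-th register of Alice 2. She outputs $a=(a_1,\dots,a_{j-1})$ and $K$.
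\item Alice 2 receives contexts $\by=(y_1,\dots,y_m)$, measures $y_i$ on her $i$-th register, and outputs $\bb=(b_1,\dots,b_m)$. She is not told $j$.
\end{itemize}

\subsection{The steering functionals}

Define signs $\chi_K(P)$ by $KPK=\chi_K(P)P$. Draw $m$ independent pairs $(y_i,P_i)$ as in Sec.~\ref{s:test}. For a Hermitian operator $E=\sum_PP\otimes C_P$ and any assemblage $\bsig$ on $\C^d$ in this scenario, put
\begin{equation}\label{e:f}
f^{(j)}_E(\bsig)=\av\sum_{\substack{a,K,\bb:\\ a_i=b_i(P_i)\ \forall i<j}}\tr\Big\{\sigma_{(a,K)\,\bb|x\,\by}\,\Big(C_{\id}+(D^2-1)\,\chi_K(P_j)\,b_j(P_j)\,C_{P_j}\Big)\Big\},
\end{equation}
where $x=(j,P_1,\dots,P_{j-1})$. This is linear in $E$ and in $\bsig$. For $E=\id$ it is the probability that the first $j-1$ tests are passed.

Let $W=(\cI\otimes\Lambda)[\rho]$. In $\Lambda[\btau^{\rho,m}]$ the tests are always passed. On outcome $K$, the $j$-th register of Alice 2 and Bob's system are described by $D^{-2}KWK$, where $K$ acts on the first factor. The average of the last bracket in \eqref{e:f} is the observable $KEK$. Hence
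\begin{equation}\label{e:honest}
f^{(j)}_E(\Lambda[\btau^{\rho,m}])=\tr EW\qquad\text{for all }j.
\end{equation}

\begin{lem}\label{l:sound}
To each quantum assemblage $\bsig$ in this scenario one can assign numbers $1=v_0\ge v_1\ge\dots\ge v_m\ge0$ such that, for all $j$ and all PPT operators $E$,
\[
f^{(j)}_{\id}(\bsig)\le\sqrt{v_{j-1}}\qquad\text{and}\qquad f^{(j)}_E(\bsig)\ge-c_E\sqrt{v_{j-1}-v_j}.
\]
The constant $c_E$ does not depend on $\bsig$, $j$ or $m$.
\end{lem}
\begin{proof}
Fix a quantum model. Let $\varrho$ be the reduced state of Alice 2 and $M_{\bb|\by}$ her POVM elements. After compressing to the support, we may assume that $\varrho$ is invertible. Let $\varrho_{a,K|x}$ be the unnormalised states that Alice 1 prepares for Alice 2 and Bob. Set
\[
\hat M_{\bb|\by}=\varrho^{1/4}M_{\bb|\by}\,\varrho^{1/4},\qquad R_{a,K|x}=(\varrho^{-1/4}\otimes\id)\,\varrho_{a,K|x}\,(\varrho^{-1/4}\otimes\id).
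\]
Then $\tr\{\sigma_{(a,K)\bb|x\by}\,C\}=\tr\{R_{a,K|x}(\hat M_{\bb|\by}\otimes C)\}$ for all $C\in M_d$.

The matrices $\tr_BR_{a,K|x}$ are positive semidefinite and sum to $\varrho^{1/2}$, which has unit Hilbert--Schmidt norm. Moreover, any $R\ge0$ obeys $R\le d\,(\tr_BR)\otimes\id$, as one sees by averaging over the $d^2$ Weyl unitaries on Bob's system. It follows that $\|R\|_2^2\le d\,\|\tr_BR\|_2^2$. Positive matrices have non-negative inner products, so
\begin{equation}\label{e:R}
\sum_a\Big\|\sum_K\tr_BR_{a,K|x}\Big\|_2^2\le1,\qquad\sum_{a,K}\|R_{a,K|x}\|_2^2\le d.
\end{equation}

For $0\le j\le m$ define
\[
G^{(j)}=\av_{y_1\ni P_1}\cdots\av_{y_j\ni P_j}\sum_{\bb:\ b_i(P_i)=a_i\ \forall i\le j}\hat M_{\bb|\by},\qquad
v_j=\av_{P_{\le j},\,y_{>j}}\sum_{a_{\le j}}\|G^{(j)}\|_2^2.
\]
Here $G^{(j)}$ is a function of $a_{\le j}$, $P_{\le j}$ and $y_{>j}$. Since $G^{(0)}=\varrho^{1/2}$, we have $v_0=1$.

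Fix $j\ge1$. For each value of $\xi=(P_{<j},y_{>j})$ and of $a=a_{<j}$, consider the family
\[
g^{\xi,a}_{b|y}=\av_{y_1\ni P_1}\cdots\av_{y_{j-1}\ni P_{j-1}}\sum_{\substack{\bb:\ b_j=b,\\ b_i(P_i)=a_i\ \forall i<j}}\hat M_{\bb|\by}\Big|_{y_j=y},
\]
and let $\Delta^{\xi,a}$ be its defect. In the notation of Sec.~\ref{s:test}, $g^{\xi,a}_{y_j}=G^{(j-1)}$ and $g^{\xi,a}_{a_j|P_j}=G^{(j)}$. So \eqref{e:def1} gives
\begin{equation}\label{e:tele}
\av_\xi\sum_a\Delta^{\xi,a}=v_{j-1}-v_j,
\end{equation}
and the $v_j$ are non-increasing.

The input $x$ of Alice 1 is determined by $\xi$. We can therefore carry out the remaining averages in \eqref{e:f} on the operators of Alice 2 alone:
\begin{equation}\label{e:fR}
f^{(j)}_E(\bsig)=\av_\xi\sum_{a,K}\tr\Big\{R_{a,K|x}\sum_Ph^{\xi,a}_P\otimes\chi_K(P)C_P\Big\}.
\end{equation}
For $E=\id$ only the term $h^{\xi,a}_{\id}\otimes\id$ remains, and $\av_\xi\sum_a\|h^{\xi,a}_{\id}\|_2^2\le v_{j-1}$ by convexity. The first claim follows from \eqref{e:R} and the Cauchy--Schwarz inequality.

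If $E$ is PPT, then so is $KEK=\sum_PP\otimes\chi_K(P)C_P$. Let $\kappa=\max_K\kappa_{KEK}$. Since $R_{a,K|x}\ge0$, Lemma~\ref{l:rob} bounds each trace in \eqref{e:fR} from below by $-\kappa\|R_{a,K|x}\|_2\sqrt{\Delta^{\xi,a}}$. There are $D^2$ values of $K$. The Cauchy--Schwarz inequality, with \eqref{e:R} and \eqref{e:tele}, gives the second claim with $c_E=\kappa D\sqrt d$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:N}(iii), only the lower bound remains. Choose $\rho$ and a PPT effect $E$ that are optimal in Lemma~\ref{l:N}(i), and extend them by zero from $\C^k$ to $\C^D$. Put $f_E=\frac1m\sum_jf^{(j)}_E$ and $\epsilon=\max\{c_E,c_{\id-E}\}/\sqrt m$.

The differences $v_{j-1}-v_j$ sum to at most $1$, so the mean of their square roots is at most $1/\sqrt m$. By Lemma~\ref{l:sound}, $f_E\ge-\epsilon$ and $f_{\id-E}\ge-\epsilon$ on quantum assemblages. Since $f_E+f_{\id-E}=f_{\id}\le1$, we obtain the two-sided steering inequality
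\[
-\epsilon\le f_E(\bsig)\le1+\epsilon\qquad\text{for all quantum }\bsig.
\]
Suppose that $\Lambda[\btau^{\rho,m}]=(1+t)\btau_+-t\,\btau_-$ with $\btau_\pm$ quantum. Evaluating $f_E$ and using \eqref{e:honest} gives $-\cN(\Lambda)\ge-(1+t)\epsilon-t(1+\epsilon)$. By \eqref{e:nu},
\[
\nu(\Lambda[\btau^{\rho,m}])\ge\frac{\cN(\Lambda)-\epsilon}{1+2\epsilon},
\]
and $\epsilon\to0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
Let $\btau_k=\btau^{\rho,2}$ with $\rho=\omega/k$, so that $W=J/k$. Clearly (c) implies (b). If $\Lambda$ is decomposable then $W\in\mathrm{Dec}$ and the assemblage is quantum, as in Ref.~\cite{source}. So (b) implies (a).

Assume (a), and choose a PPT operator $E$ with $\tr EW<0$. Eliminating $v_1$ in Lemma~\ref{l:sound} shows that all quantum assemblages, and hence their limits, obey
\[
f^{(1)}_E\ge-c_E\sqrt{1-\big(f^{(2)}_{\id}\big)^2}.
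\]
By \eqref{e:honest}, $\Lambda[\btau_k]$ has $f^{(2)}_{\id}=1$ and $f^{(1)}_E<0$. It is therefore not a limit of quantum assemblages, and \eqref{e:nu} gives (c).
\end{proof}

\section{Growth with the dimension}\label{s:dim}

We now ask how strong post-quantum steering can be when it causes no post-quantum non-locality. It is unbounded, and positive maps are close to the best way of producing it.

\begin{thm}\label{t:dim}
Let $d$ be Bob's dimension.
\begin{enumerate}
\item[(i)] For all large $d$, some PTP map $\Lambda:M_d\to M_d$ has $\cN(\Lambda)>\sqrt d/360-1$. Hence some Bell-quantum assemblage with two Alices has $\nu>\sqrt d/360-1$.
\item[(ii)] There is a universal constant $C$ such that $\cN(\Lambda)\le C\sqrt d$ for every $k$ and every PTP map $\Lambda:M_k\to M_d$.
\item[(iii)] Every Bell-quantum assemblage, with any number of Alices, satisfies
\[
\nu\le\frac e2\,\max\{2,\sqrt d\}\,\big(2+\ln(d+1)\big).
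\]
\end{enumerate}
\end{thm}
\begin{proof}
(i) We use a random construction of the kind that separates PPT from separable measurements in Ref.~\cite{al}. Let $H$ be a standard Gaussian vector in the real Hilbert space of Hermitian operators on $\C^d\otimes\C^d$. Both $H$ and $H^\Gamma$ are GUE matrices of size $d^2$. With probability tending to one, $\|H\|\le3d$, $\|H^\Gamma\|\le3d$ and $\tr H^2\ge d^4/2$.

For unit vectors $u,v$, the number $\bra{uv}H\ket{uv}$ is a standard Gaussian. The unit sphere of $\C^d$ has a $\frac18$-net with at most $17^{2d}$ points. The maximum of $|\bra{uv}H\ket{uv}|$ is at most twice its maximum over pairs of net points. It therefore exceeds $10\sqrt d$ with probability at most $2\cdot17^{4d}e^{-25d/2}$, which tends to zero.

Fix an $H$ that obeys all four bounds, and let $W=T^{-1}\big(\id-H/(20\sqrt d)\big)$ have unit trace. Then $W$ is strictly positive on product vectors, $T\le3d^2/2$, and $|\tr H|\le10d^{5/2}$. With $\mu=\tr_BW$, the operator $(\mu^{-1/2}\otimes\id)W(\mu^{-1/2}\otimes\id)$ is the Choi matrix of a PTP map $\Lambda$. Also $E=\id/2+H/(6d)$ is a PPT effect. For large $d$, Lemma~\ref{l:N}(i) gives
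\[
\cN(\Lambda)\ge-\tr EW\ge\frac{d^{7/2}/40-10\,d^{5/2}}{9d^3}-\frac12>\frac{\sqrt d}{360}-1.
\]
The claim about assemblages follows from Theorem~\ref{t:main}.

(ii) We use the iterated non-commutative Khintchine inequality of Haagerup and Pisier \cite{hp}, in dual form. For independent random signs $\varepsilon_i,\varepsilon'_j$ and finite families of matrices $A_{ij},B_{ij}$,
\[
\Big|\sum_{ij}\tr A_{ij}B_{ij}\Big|\le C_0\,\beta\ \av\Big\|\sum_{ij}\varepsilon_i\varepsilon'_jA_{ij}\Big\|_1 .
\]
Here $C_0$ is universal, and $\beta$ is the largest of the norms of the block matrices $(B_{ij})$ and $(B_{ji})$ and of the numbers $\|\sum B_{ij}^\dagger B_{ij}\|^{1/2}$ and $\|\sum B_{ij}B_{ij}^\dagger\|^{1/2}$.

Let $W=(\cI\otimes\Lambda)[\rho]$ and let $E$ be a PPT effect. Take $A_{ij}=\bra iW\ket j$ and $B_{ij}=\bra jE\ket i$, with the vectors on Bob's system. Then $\beta\le\sqrt d$, because both sums equal $\tr_BE^2$. The operator $\bra vW\ket v$ is positive semidefinite for every $v\in\C^d$. Polarisation therefore gives
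\[
\|\bra\varepsilon W\ket{\varepsilon'}\|_1\le\tr\bra\varepsilon W\ket\varepsilon+\tr\bra{\varepsilon'}W\ket{\varepsilon'},
\]
and the right side has mean $2$. Thus $|\tr EW|\le2C_0\sqrt d$.

Part (iii) is proved in Appendix~\ref{a:upper}.
\end{proof}

\section{Hidden post-quantum non-locality}\label{s:hidden}

Suppose that the parties hold finitely many copies of an assemblage. Each Alice may wire her boxes together, and each characterised party may apply arbitrary instruments to all the systems that it holds. Before receiving the inputs of a Bell test, the parties may communicate classically and post-select. Following Ref.~\cite{source}, a Bell-quantum assemblage has \textit{hidden post-quantum non-locality} if some such protocol yields post-quantum correlations.

\subsection{Two copies can reveal it}

In the next result, a second copy of the assemblage takes over the role of the extra party and the extra resource in Ref.~\cite{act}.

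\begin{thm}\label{t:hidden}
Let $\Lambda:M_k\to M_k$ be a non-decomposable PTP map, and let $\tilde\Lambda[\rho]=\frac12\rho\oplus\frac12\Lambda[\rho]$. Then $\tilde\Lambda[\btau_k]$ is Bell-quantum, but two copies of it, filtered by Bob, give post-quantum correlations between the two Alices.
\end{thm}
\begin{proof}
The first claim holds because $\tilde\Lambda$ is PTP. The adjoint $\Lambda^\dagger$ is non-decomposable too, so there is a PPT operator $Y$ with $\bra\Omega(\cI\otimes\Lambda)[Y]\ket\Omega<0$. Bob projects onto the direction of $\ket\Omega$, placed in the first summand of copy one and the second summand of copy two. This succeeds with positive probability.

Expand $Y^T=\sum_{P,Q\in\cP}c_{PQ}\,P\otimes Q$ on $\C^D\otimes\C^D$, and mark the second copy by primes. For the filtered correlations, consider the Bell expression
\[
S=\sum_{P,Q}c_{PQ}\,\big\langle\,\delta_{K,\id}\,\delta_{K',\id}\ b_1(P)\,b_1'(Q)\,\big\rangle.
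\]
Here Alice 1 has $j=1$ on both copies, Alice 2 has first contexts containing $P$ and $Q$, and we read $b(\id)$ as $1$. By teleportation, $S$ is a positive multiple of $\bra\Omega(\cI\otimes\Lambda)[Y]\ket\Omega$. So $S<0$.

Suppose that the filtered correlations have a quantum model with state vector $\psi$. Compress the operators of Alice 2 to the support of her state, so that any operator of hers that annihilates $\psi$ is zero. On input $(2,P)$ for the first copy, Alice 1 predicts $b_1(P)$ with certainty. The corresponding Hermitian contractions $A$ and $B$ thus satisfy $A\psi=B\psi$ and $\|B\psi\|=1$. Hence $B$ is an involution $U_P$ that does not depend on the rest of the input of Alice 2. The second copy gives involutions $U'_Q$ in the same way.

Each POVM element of Alice 2 is supported in an eigenspace of every $U_P$ and $U'_Q$ that it measures, with the reported sign as eigenvalue. Summing over outcomes shows that both families obey \eqref{e:rel} and commute with each other. It also shows that $U_PU'_Q$ is the observable of $b_1(P)b'_1(Q)$.

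By Lemma~\ref{l:alg}, $\sum c_{PQ}U_PU'_Q$ is a direct sum of $*$-homomorphic images of $Y$, $Y^T$ and the two partial transposes of $Y$. It is therefore positive semidefinite, and $S\ge0$. This is a contradiction.
\end{proof}

The argument uses only that the operators of the two Alices commute, so it also excludes limits of quantum correlations.

\subsection{With two characterised parties it can stay hidden}

Now let Bob's system be split between two separated characterised parties, $B_1$ and $B_2$. As in Ref.~\cite{source}, the assemblage consists of their joint states. Local positive maps on separated parties were also used in Ref.~\cite{multi}, for assemblages defined through marginal states.

\begin{thm}\label{t:bound}
There is an assemblage with two Alices and two characterised qutrits that has $\nu>0$, and for which every protocol of the above kind, on any number of copies, gives quantum correlations.
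\end{thm}
\begin{proof}
On $\C^3\otimes\C^3$ consider the channel $\mathcal D[\rho]=(\tr\{\rho\}\id+2\rho)/11$. Let $\Lambda$ be $\mathcal D$ followed by transposition of the second qutrit. The partial transpose of a state has no eigenvalue below $-1/2$, so $\Lambda$ is PTP. Its Choi matrix is $J=(\id+2\,\omega\otimes F)/11$, where each factor acts on the input and the output of one qutrit.

We test $J$ on an operator of the type used in Ref.~\cite{vw},
\[
Y=\tfrac12\big(\id-\tfrac13\omega\big)\otimes(\id+F)+\tfrac23\,\omega\otimes(\id-F)\ \ge0.
\]
The map $\Gamma$ exchanges $\omega$ and $F$ in both factors. On the joint eigenspaces $(F,\omega)=(1,0)$, $(1,3)$, $(-1,0)$ and $(-1,3)$, the operator $Y^\Gamma$ has eigenvalues $1$, $0$, $0$ and $4$. So $Y$ is PPT. Since $\tr JY=(60-72)/11<0$, the map $\Lambda$ is non-decomposable. By Theorem~\ref{t:univ}, $\bsig=\Lambda[\btau_9]$ has $\nu>0$.

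Consider any protocol on copies of $\bsig$. The probability of each complete record of outcomes is a classical weight times the trace of a tensor product of elements of $\bsig$ against a product effect $E_1\otimes E_2$ of $B_1$ and $B_2$. This trace is unchanged if we replace $\bsig$ by the quantum assemblage $\mathcal D[\btau_9]$ and $E_2$ by $E_2^T$. The latter replacement amounts to complex conjugation of all the Kraus operators of $B_2$. The whole protocol, including its post-selection, is thus reproduced by a quantum experiment.
\end{proof}

\section{Discussion}

Positive maps and the steering negativity were introduced in Ref.~\cite{source} as separate tools. Theorem~\ref{t:main} links them exactly. It shows that transposition is the only freedom that helps a quantum model to imitate a positive map, and that this holds quantitatively. The formula also shows that post-quantum steering without post-quantum non-locality can be arbitrarily strong, with negativity of order $\sqrt d$.

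Several questions remain open. We do not know whether the supremum in Theorem~\ref{t:main} is attained in a finite scenario, or whether the logarithm in Theorem~\ref{t:dim}(iii) is needed. We have also not decided whether every post-quantum assemblage with a \textit{single} characterised party yields post-quantum correlations from enough copies, since Theorem~\ref{t:bound} relies on the separation of $B_1$ from $B_2$. By Theorem~\ref{t:univ}, a counterexample would follow from any non-decomposable PTP map whose tensor powers are all positive. To our knowledge, the existence of such maps is still an open problem \cite{mrw}.

\appendix
\section{The negativity of Bell-quantum assemblages}\label{a:upper}

We prove Theorem~\ref{t:dim}(iii). By \eqref{e:nu}, $1+2\nu$ is the gauge of the absolutely convex hull of the quantum assemblages. By duality, $1+2\nu(\bsig)$ is the supremum of
\[
f(\bsig)=\sum_{\ba,\bx}\tr\{\Phi_{\ba|\bx}\sigma_{\ba|\bx}\}
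\]
over Hermitian $\Phi_{\ba|\bx}$ such that $|f|\le1$ on all quantum assemblages. Fix such an $f$, and let $\bsig$ be Bell-quantum.

Let $q$ be the even integer with $\ln(d+1)\le q<\ln(d+1)+2$. By Carath\'eodory's theorem, there are finitely many orthonormal bases $\{\phi_{l|z}\}_l$ of $\C^d$ and probabilities $p_z$ such that
\begin{equation}\label{e:design}
\sum_{z,l}p_z\,(\ket{\phi_{l|z}}\!\bra{\phi_{l|z}})^{\otimes q}=d\ \av_\phi(\ket\phi\!\bra\phi)^{\otimes q}=\frac{\sum_{\gamma\in S_q}V_\gamma}{(d+1)\cdots(d+q-1)}.
\end{equation}
Here $\phi$ is Haar random and $V_\gamma$ permutes the tensor factors. Lower moments agree with the Haar ones too, by partial trace.

When Bob measures in these bases, the correlations have a quantum model. Call its state $\rho$, its product POVM elements for the Alices $M_{\ba|\bx}$, and its POVM elements for Bob $N_{l|z}$. Put $Z=\sum M_{\ba|\bx}\otimes\Phi_{\ba|\bx}$, acting on $\mathcal H_A\otimes\C^d$. Every expectation value of $Z$ or $Z^\Gamma$ in a state is the value of $f$ on a quantum assemblage. Hence $\|Z\|\le1$ and $\|Z^\Gamma\|\le1$.

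Let $Z_0=\tr_BZ/d$ and $T=Z-Z_0\otimes\id$, with blocks $T_{ij}=\bra iT\ket j$. Then $\|Z_0\|\le1$ and
\begin{equation}\label{e:T}
\sum_iT_{ii}=0,\qquad\|T\|,\|T^\Gamma\|\le2,\qquad\sum_{ij}T_{ij}T_{ij}^\dagger=\sum_{ij}T_{ij}^\dagger T_{ij}=\tr_BZ^2-dZ_0^2\le d\,\id.
\end{equation}
Write $T(\phi)=\bra\phi T\ket\phi$. For traceless $\Phi$, the second Haar moment gives $\tr\Phi\sigma=d(d+1)\,\av_\phi\bra\phi\Phi\ket\phi\bra\phi\sigma\ket\phi$. Therefore
\[
f(\bsig)=\tr\{\rho\,(Z_0\otimes\id)\}+(d+1)\sum_{z,l}p_z\tr\{\rho\ T(\phi_{l|z})\otimes N_{l|z}\}.
\]
The last sum is the mean of a real random variable $\theta$, obtained by drawing $z$, measuring $\{N_{l|z}\}_l$, and then measuring $T(\phi_{l|z})$ on $\mathcal H_A$. Since $q$ is even and $N_{l|z}\le\id$, Eq.~\eqref{e:design} gives
\[
\av\,\theta^q\le\Big\|\sum_{z,l}p_z\,T(\phi_{l|z})^q\Big\|\le\frac1{(d+1)^{q-1}}\sum_{\gamma\in S_q}\Big\|\sum_{i_1,\dots,i_q}T_{i_1i_{\gamma(1)}}\cdots T_{i_qi_{\gamma(q)}}\Big\|.
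\]

We bound each term by a factorisation familiar from operator Khintchine inequalities \cite{buch}. If $\gamma$ has a fixed point, the term vanishes by \eqref{e:T}. Otherwise each index occurs in exactly two different factors. Read the product from left to right, and keep each index in an auxiliary copy of $\C^d$ between its two occurrences. The sum over indices then becomes a product of $q$ block matrices, each tensored with an identity.

A factor in which both indices appear for the first time is the block row with entries $T_{ij}$. A factor in which both appear for the second time is the block column with these entries. Any other factor is $T$ or $T^\Gamma$. By \eqref{e:T}, each has norm at most $L=\max\{2,\sqrt d\}$. Hence $\av\,\theta^q\le q!\,L^q/(d+1)^{q-1}$, and
\[
f(\bsig)\le1+(d+1)\,(\av\,\theta^q)^{1/q}\le1+(d+1)^{1/q}\,qL\le1+e\,qL.
\]
Thus $\nu(\bsig)\le e\,qL/2$, as claimed. \hfill$\square$

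\end{document}
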